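# An elementary proof of the Huynh–Lê determinant formula for the colored Jones polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huynh and Lê expressed the colored Jones polynomial as the inverse of a quantum determinant, using Verma modules and the quantum MacMahon Master Theorem. We give a proof that uses neither. We multiply the quantum determinant by the $R$-matrix state sum. The contribution of each nonzero state turns out to be a multiple of an ordinary determinant $\det(\mathrm{Id}-M)$, which vanishes because $M$ has an explicit fixed vector. Their formula for the Kashaev invariant follows in a few more lines.

## 1. Introduction

### The theorems

Let $\mathcal R=\mathbb Z[q^{\pm1}]$. On $\mathcal R[x^{\pm1},y^{\pm1},u^{\pm1}]$, let $\hat x$ be multiplication by $x$ and let $\tau_x$ be the substitution $x\mapsto qx$. Define $\hat y,\tau_y,\hat u,\tau_u$ likewise. Put
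$$
\begin{aligned}
a_+&=(\hat u-\hat y\tau_x^{-1})\tau_y^{-1}, & b_+&=\hat u^2, & c_+&=\hat x\tau_y^{-2}\tau_u^{-1},\\
a_-&=(\tau_y-\hat x^{-1})\tau_x^{-1}\tau_u, & b_-&=\hat u^2, & c_-&=\hat y^{-1}\tau_x^{-1}\tau_u,
\end{aligned}
$$
$$
S_+=\begin{pmatrix}a_+&b_+\\c_+&0\end{pmatrix},\qquad
S_-=\begin{pmatrix}0&c_-\\b_-&a_-\end{pmatrix}.
$$

Let $\beta=\sigma_{i_1}^{\varepsilon_1}\cdots\sigma_{i_k}^{\varepsilon_k}$ be a braid word on $m$ strands whose closure is a knot $K$. Put $w=\sum_j\varepsilon_j$ and $\kappa=(w-m+1)/2$. The number $\kappa$ is an integer because $\beta$ induces an $m$-cycle.

Give the $j$th crossing its own variables $x_j,y_j,u_j$. Let $A_j$ be the $m\times m$ identity matrix with the block in positions $i_j,i_j+1$ replaced by $S_{\varepsilon_j}$, written in those variables. Put $\rho=A_1\cdots A_k$, and let $\rho'$ be $\rho$ without its first row and column.

For an $n\times n$ matrix $A$, define
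$${\det}_qA=\sum_\pi(-q)^{\operatorname{inv}\pi}A_{\pi(1),1}\cdots A_{\pi(n),n}.$$
Write $A_{I,J}$ for the submatrix with rows $I$ and columns $J$, and set
$$
D(t)=\sum_{J\subseteq\{2,\dots,m\}}(-t)^{|J|}\,{\det}_q\,\rho_{J,J},\qquad C(t)=1-D(t),\qquad C=C(q).
$$
In the notation of [HL], $D(q)=\widetilde{\det}_q(\mathrm{Id}-q\rho')$, and its inverse means $\sum_{n\ge0}C^n$.

For an operator $P$, let $\mathcal E(P)\in\mathcal R[z^{\pm1}]$ be the result of applying $P$ to $1$ and then setting all $u_j=1$ and $x_j=y_j=z$. Let $\mathcal E_N(P)$ be its value at $z=q^{N-1}$. Let $J'_K(N)$ be the colored Jones polynomial, normalized to be $1$ on the unknot. Its definition is recalled in §4.

**Theorem 1** (Huynh–Lê).

(a) *For every $N\ge1$, we have $\mathcal E_N(C^n)=0$ when $n>(m-1)(N-1)$, and*
$$J'_K(N)=q^{(N-1)\kappa}\sum_{n\ge0}\mathcal E_N(C^n).$$

(b) *$\det\mathcal E(\mathrm{Id}-\rho')$ is the Alexander polynomial of $K$ (defined, as usual, up to $\pm z^i$).*

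**Theorem 2** (Huynh–Lê). *The series $q^{-\kappa}\sum_{n\ge0}\mathcal E_0(C^n)$ converges in the Habiro ring $\varprojlim_L\mathbb Z[q]/((1-q)\cdots(1-q^L))$. Its sum depends only on $K$. Its value at $q=e^{2\pi i/N}$ is the Kashaev invariant $J'_K(N)|_{q=e^{2\pi i/N}}$.*

### Previous proofs

Building on Rozansky [R], Huynh and Lê [HL] pass to Verma modules and identify the braid action with a coaction on quantum affine space. They then apply the quantum MacMahon Master Theorem of Garoufalidis, Lê and Zeilberger [GLZ]. Garoufalidis and Loebl [GL] independently derived a related formula from the same theorem. The later work of Armond [A] and of Martel and Willetts [MW] takes the Huynh–Lê formula as an input.

To my knowledge, the simplest complete proof so far is that of [HL] combined with one of the later proofs of the Master Theorem. These use Koszul complexes [HaL], noncommutative determinant calculus [FH], bijections [KP], symmetrizers [MR], or a noncommutative matrix-tree theorem [Han].

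### What is new

The new step is Lemma 2: **on an entry of the operator-valued $R$-matrix, the quantum minors of $A_j$ act as the ordinary minors of a scalar matrix.** This is checked on a single $2\times2$ block, and it reduces the inversion of $D(t)$ to commutative linear algebra.

This lemma replaces both the Master Theorem and the work needed to apply it. We use no Verma modules, no coaction on quantum affine space, no $q$-binomial theorem and no Koszul complex. Theorem 2 no longer needs the completion of the operator algebra used in [HL].

The other ingredients are known, and we prove them too. The state weights and their evaluation come from [R, HL]. Lemma 1 is the usual exterior-algebra argument [M]. Lemma 4 follows an idea of [R, A]. Cancellation by a singular matrix is a classical device for MacMahon-type identities: see [S, §9], and [GLZ, FH] for versions with noncommuting entries. Apart from the standard constructions of the knot invariants, we assume only elementary algebra.

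## 2. States

At a crossing of sign $\varepsilon$, write $a,b,c$ for its three operators. From $\tau_x\hat x=q\hat x\tau_x$ and its analogues we get
$$
ca=q^{-\varepsilon}ac,\qquad cb=q^{-2\varepsilon}bc,\qquad ab=q^{1-\varepsilon}ba. \tag{1}
$$
Operators at different crossings commute, and $\mathcal E$ is multiplicative on products of operators from different crossings.

Call a pair $p,p'\in\mathbb Z_{\ge0}^m$ *admissible at crossing $j$* if $p$ and $p'$ agree outside the positions $i=i_j$ and $i+1$, and in those positions have the following form for some integers $d,s,r\ge0$.

| $\varepsilon_j$ | $(p_i,p_{i+1})$ | $(p'_i,p'_{i+1})$ | monomial $X_j(p,p')$ |
|---|---|---|---|
| $+$ | $(d+s,\ r)$ | $(d+r,\ s)$ | $q^{-rs}a^db^sc^r$ |
| $-$ | $(r,\ d+s)$ | $(s,\ d+r)$ | $q^{-rs}c^rb^sa^d$ |

These are the row and column sums of $S_\pm$ after replacing $a,b,c$ by $d,s,r$. The pair determines $(d,s,r)$. Define
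$$
R_j(p,p')=\binom{d+s}{d}_{q^{-\varepsilon_j}}X_j(p,p'),\qquad\text{where}\quad
\binom{d+s}{d}_{Q}=\prod_{h=1}^{d}\frac{1-Q^{s+h}}{1-Q^h}.
$$
Put $R_j(p,p')=0$ for all other pairs of integer vectors.

A *state* is a sequence $\mathbf p=(p^0,\dots,p^k)$ such that $p^k=p^0$, $p^0_1=0$, and each $(p^{j-1},p^j)$ is admissible at crossing $j$. We regard $p^j_l$ as a label on the strand in position $l$ just after crossing $j$. All the $p^j$ have the same coordinate sum, denoted $|\mathbf p|$. A sum of states is a state. Put
$$
X(\mathbf p)=\prod_jX_j(p^{j-1},p^j),\qquad
R(\mathbf p)=\prod_jR_j(p^{j-1},p^j),\qquad
Z(t)=\sum_{\mathbf p}t^{|\mathbf p|}R(\mathbf p).
$$
Only finitely many states contribute to each coefficient of the formal series $Z(t)$.

## 3. The state sum inverts the determinant

Call $\mathbf J=(J_0,\dots,J_k)$ a *chain* if the $J_j$ are subsets of $\{1,\dots,m\}$ of equal size and $J_k=J_0$. Write $1_J$ for the indicator vector of $J$, and $1_{\mathbf J}=(1_{J_0},\dots,1_{J_k})$.

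**Lemma 1.** *We have*
$$
D(t)=\sum_{\mathbf J:\ 1\notin J_0}(-t)^{|J_0|}\prod_{j=1}^k{\det}_q(A_j)_{J_{j-1},J_j}.
$$
*In each nonzero term, $1_{\mathbf J}$ is a state and the product is $\pm X(1_{\mathbf J})$.*

*Proof.* Adjoin variables $\xi_1,\dots,\xi_m$ that commute with all operators and satisfy
$$
\xi_i^2=0,\qquad \xi_l\xi_i=-q\,\xi_i\xi_l\quad(i<l). \tag{2}
$$
The increasing products $\xi_I$ form a basis over the operators. If a row vector $\eta$ satisfies (2) and commutes with the entries of a matrix $A$, then expanding gives
$$(\eta A)_J=\sum_I\eta_I\,{\det}_qA_{I,J}.$$

When $A=A_j$, the row $\theta=\eta A$ again satisfies (2). Only the relations inside the $2\times2$ block need checking, so number its positions $1,2$. The three expressions $\theta_1^2$, $\theta_2^2$ and $\theta_2\theta_1+q\theta_1\theta_2$ equal $\eta_1\eta_2$ times
$$
ac-qca,\quad 0,\quad bc-q^2cb\quad\text{for }S_+;\qquad\quad
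0,\quad ca-qac,\quad cb-q^2bc\quad\text{for }S_-.
$$
All of these vanish by (1). We may therefore expand $(\xi A_1\cdots A_k)_J$ one matrix at a time. Taking the coefficient of $\xi_J$ and summing over $J$ gives the formula.

A nonzero minor ${\det}_q(A_j)_{I,J}$ is one of $1$, $a$, $b$, $c$,
$${\det}_qS_+=-qcb=-q^{-1}bc,\qquad {\det}_qS_-=-qbc=-q^{-1}cb.$$
In each case $(1_I,1_J)$ is admissible and the minor is $\pm X_j(1_I,1_J)$. ∎

In the rest of this section we extend scalars to $\mathbb Q(q)$. For $p\in\mathbb Z_{\ge0}^m$, define a column vector $\omega(p)$ by
$$
\omega(p)_l=\begin{cases}q^{-(p_1+\dots+p_{l-1})}&\text{if }p_l>0,\\0&\text{if }p_l=0.\end{cases}
$$

**Lemma 2.** *Let $(p,p')$ be admissible at crossing $j$. There is an $m\times m$ matrix $M$ over $\mathbb Q(q)$ such that*

(i) *${\det}_q(A_j)_{I,J}\cdot R_j(p-1_I,\,p'-1_J)=\det M_{I,J}\cdot R_j(p,p')$ whenever $|I|=|J|$;*

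(ii) *$M\,\omega(p')=\omega(p)$.*

*Proof.* Write $R=R(d,s,r)$ for $R_j(p,p')$, with the convention that $R(\cdot,\cdot,\cdot)=0$ if an argument is negative. Moving one letter into place by (1) gives
$$
a\,R(d-1,s,r)=\bar aR,\qquad b\,R(d,s-1,r)=\bar bR,\qquad c\,R(d,s,r-1)=\bar cR. \tag{3}
$$
Here $\bar a=0$ if $d=0$, $\bar b=0$ if $s=0$, and $\bar c=0$ if $r=0$. Otherwise the scalars are
$$
\begin{array}{c|ccc}
 &\bar a&\bar b&\bar c\\ \hline
+&\dfrac{1-q^{-d}}{1-q^{-d-s}}&q^{r}\,\dfrac{1-q^{-s}}{1-q^{-d-s}}&q^{-d-s}\\[3mm]
-&q^{2s-r}\,\dfrac{1-q^{d}}{1-q^{d+s}}&q^{-r}\,\dfrac{1-q^{s}}{1-q^{d+s}}&q^{s}
\end{array}
$$
where the fractions are ratios of Gaussian binomial coefficients. Form $M$ from $A_j$ by replacing $a,b,c$ with $\bar a,\bar b,\bar c$. Also replace the diagonal entry $1$ with $0$ at every position $l$ outside the block where $p_l=0$.

(i) Both sides vanish unless $I$ and $J$ agree outside the block and contain no outside position with $p_l=0$. In the remaining case the outside positions play no role, so it suffices to treat minors of the block.

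The empty minor and the zero entry are trivial, and the other entries are covered by (3). For the full block, the shifted pair has parameters $(d,s-1,r-1)$, and both sides vanish if $rs=0$. Otherwise, use (3) twice, noting the factor $q^r$ in $\bar b$ for the sign $+$ and the factor $q^s$ in $\bar c$ for the sign $-$:
$$
\begin{aligned}
(+)\qquad -q\,cb\,R(d,s-1,r-1)&=-\bar b\,c\,R(d,s,r-1)=-\bar b\bar c\,R,\\
(-)\qquad -q\,bc\,R(d,s-1,r-1)&=-\bar c\,b\,R(d,s-1,r)=-\bar b\bar c\,R.
\end{aligned}
$$
The scalar $-\bar b\bar c$ is the ordinary determinant of the block of $M$.

(ii) If $M_{l,l'}\ne0$, then $p_l>0$ and $p'_{l'}>0$. So we need only check the rows with $p_l>0$, and may disregard the zero case in the definition of $\omega(p')$.

The sums $p_1+\dots+p_{l-1}$ and $p'_1+\dots+p'_{l-1}$ agree unless $l=i+1$. This settles the rows outside the block. After division by $q^{-(p_1+\dots+p_{i-1})}$, the two rows of the block read
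$$
\begin{aligned}
(+)\qquad &\bar a+q^{-d-r}\bar b=1\quad(d+s>0), &&\bar c=q^{-d-s}\quad(r>0),\\
(-)\qquad &q^{-s}\bar c=1\quad(r>0), &&\bar b+q^{-s}\bar a=q^{-r}\quad(d+s>0).
\end{aligned}
$$
All four identities are immediate from the table. ∎

**Proposition 3.** $D(t)Z(t)=1$.

*Proof.* Multiply the expansion in Lemma 1 by $Z(t)$. Group the pairs consisting of a chain $\mathbf J$ and a state $\mathbf p'$ according to the state $\mathbf p=1_{\mathbf J}+\mathbf p'$. The contribution of $\mathbf p$ is $t^{|\mathbf p|}$ times
$$
\sum_{\mathbf J}(-1)^{|J_0|}\prod_j{\det}_q(A_j)_{J_{j-1},J_j}\;R_j\bigl(p^{j-1}-1_{J_{j-1}},\ p^j-1_{J_j}\bigr).
$$
We may sum over all chains here, because the added terms are zero. In particular, if $1\in J_0$ then $p^0-1_{J_0}$ has a negative entry.

Let $M_j$ be the matrix of Lemma 2 for $(p^{j-1},p^j)$, and put $M=M_1\cdots M_k$. By (i) and the ordinary Cauchy–Binet formula, the sum equals
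$$
R(\mathbf p)\sum_J(-1)^{|J|}\det M_{J,J}=R(\mathbf p)\det(\mathrm{Id}-M).
$$
By (ii) and $p^k=p^0$, the matrix $M$ fixes $\omega(p^0)$. If $\mathbf p\neq0$, this vector is nonzero, so the determinant vanishes. The zero state contributes $1$. ∎

*Example.* For the figure-eight braid $\sigma_1\sigma_2^{-1}\sigma_1\sigma_2^{-1}$, there is one state for each $p^0=(0,s,n)$ with $0\le s\le n$. When $s>0$, the cancellation above is the $q$-Pascal rule
$$\det(\mathrm{Id}-M)=1-\frac{q^s-q^n}{1-q^n}-\frac{1-q^s}{1-q^n}=0.$$

## 4. Evaluating the state sum

Applying the operators one at a time to $1$ gives
$$
a_+^db_+^sc_+^r\,1=u^{2s}x^r\prod_{h=r}^{r+d-1}(u-q^{-h}y),\qquad
c_-^rb_-^sa_-^d\,1=q^{2rs}u^{2s}y^{-r}\prod_{h=r}^{r+d-1}(1-q^hx^{-1}).
$$
Hence, at a crossing of sign $\varepsilon$,
$$
\mathcal E\,X_j(p,p')=(zq^{-s})^{\varepsilon r}\prod_{h=r}^{r+d-1}\bigl(1-(zq^{-h})^{\varepsilon}\bigr). \tag{4}
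$$
For $L\ge1$, put $\Pi_L(z)=\prod_{h=0}^{L-1}(1-zq^{-h})$.

**Lemma 4.** *If a state $\mathbf p$ has a label at least $L$, then $\Pi_L$ divides $\mathcal E X(\mathbf p)$. If $n>(m-1)(L-1)$, then $\Pi_L$ divides $\mathcal E(C(t)^n)$.*

*Proof.* Walk along the closed braid, starting at the label $p^0_1=0$. Since the closure is a knot, we meet every label. At each crossing our label either falls from $d+s$ to $s$ or rises from $r$ to $r+d$.

For each $0\le h<L$, consider the first step after which the label exceeds $h$. That step has $r\le h<r+d$. By (4), it supplies the factor $1-zq^{-h}$, up to a unit. These $L$ factors are distinct, which proves the first claim.

By (1), $X(\mathbf p)X(\mathbf p')$ is a power of $q$ times $X(\mathbf p+\mathbf p')$. Lemma 1 therefore shows that $C(t)^n$ is an $\mathcal R[t]$-linear combination of monomials $X(\mathbf p)$ with $|\mathbf p|\ge n$. If $n>(m-1)(L-1)$, one of $p^0_2,\dots,p^0_m$ is at least $L$. ∎

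We now recall the definition of $J'_K(N)$, in the conventions of [HL] and [J, Ch. 3]. Put $v^2=q$, $\lambda=N-1$ and $[n]=(v^n-v^{-n})/(v-v^{-1})$. The $N$-dimensional simple $U_v(\mathfrak{sl}_2)$-module has basis $e_0,\dots,e_\lambda$, with
$$
\mathsf Ke_i=v^{\lambda-2i}e_i,\qquad \mathsf Fe_i=[i+1]e_{i+1},\qquad \mathsf Ee_i=[\lambda-i+1]e_{i-1},
$$
where $e_{-1}=e_N=0$. The braiding is $\Theta HP$, where $P$ is the flip and
$$
H(e_i\otimes e_l)=v^{-(\lambda-2i)(\lambda-2l)/2}\,e_i\otimes e_l,\qquad
\Theta^{\varepsilon}=\sum_{d\ge0}v^{-\varepsilon d(d-1)/2}\frac{(v^{-\varepsilon}-v^{\varepsilon})^d}{[d]!}\,\mathsf F^d\otimes\mathsf E^d
$$
for $\varepsilon=\pm1$. Let $T$ be the resulting braid representation. Write $T(\beta)_{p,p'}$ for the coefficient of $e_{p_1}\otimes\dots\otimes e_{p_m}$ in the image of $e_{p'_1}\otimes\dots\otimes e_{p'_m}$.

The normalized invariant is the framing-corrected scalar obtained by tracing the last $m-1$ factors against $\mathsf K^{-1}$. Reading this scalar on $e_0$ gives
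$$
J'_K(N)=v^{w(N^2-1)/2}\sum_{\substack{p\in\{0,\dots,\lambda\}^m\\ p_1=0}}v^{2(p_2+\dots+p_m)-(m-1)\lambda}\;T(\beta)_{p,p}. \tag{5}
$$

**Lemma 5.** *We have $J'_K(N)=q^{\lambda\kappa}\sum_{\mathbf p}q^{|\mathbf p|}\,\mathcal E_NR(\mathbf p)$, where the sum is over the states with all labels less than $N$.*

*Proof.* We use the identities
$$
\frac{[d+s]!}{[d]!\,[s]!}=v^{\varepsilon ds}\binom{d+s}{d}_{q^{-\varepsilon}},\qquad
(v^{-\varepsilon}-v^{\varepsilon})[\lambda-h]=v^{\varepsilon(h-\lambda)}\bigl(1-q^{\varepsilon(\lambda-h)}\bigr).
$$
They show that the coefficient of $e_{d+s}\otimes e_r$ in $\Theta^\varepsilon(e_s\otimes e_{d+r})$ is
$$
v^{\varepsilon d(r+s-\lambda)}\binom{d+s}{d}_{q^{-\varepsilon}}\prod_{h=r}^{r+d-1}\bigl(1-q^{\varepsilon(\lambda-h)}\bigr).
$$
So the entries of $\Theta HP$, and of its inverse $PH^{-1}\Theta^{-1}$, vanish except at admissible pairs. The factor $H^{\varepsilon}$ contributes
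$$v^{-(\lambda-2s)(\lambda-2d-2r)/2}\quad(\varepsilon=+),\qquad v^{(\lambda-2d-2s)(\lambda-2r)/2}\quad(\varepsilon=-).$$
In both cases the total exponent of $v$ is
$$
-\varepsilon\lambda^2/2+2\varepsilon r(\lambda-s)+(\varepsilon\lambda-d)(s-r).
$$
The last summand equals $\phi(p')-\phi(p)$, where $\phi(p)=\sum_l(\lambda\,l\,p_l+p_l^2/2)$. Comparing with (4), we obtain
$$
T(\sigma_{i_j}^{\varepsilon_j})_{p,p'}=v^{-\varepsilon_j\lambda^2/2+\phi(p')-\phi(p)}\;\mathcal E_NR_j(p,p').
$$
Multiply these matrices and substitute in (5). The terms in $\phi$ telescope. The remaining constant factor is
$$v^{w(N^2-1)/2-w\lambda^2/2-(m-1)\lambda}=q^{\lambda\kappa}.\qquad∎$$

## 5. Proofs of the theorems

**Proof of Theorem 1(a).** Since $C(0)=0$, Proposition 3 gives
$$Z(t)=\sum_{n\ge0}C(t)^n$$
as formal power series. Apply $\mathcal E_N$ coefficientwise, and note that $\Pi_N(q^{N-1})=0$. By Lemma 4, only the states with all labels less than $N$ survive on the left, and only the terms with $n\le(m-1)(N-1)$ survive on the right. Both sums are now finite. Set $t=q$ and apply Lemma 5. ∎

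**Proof of Theorem 1(b).** This is the classical Burau calculation. The Wirtinger presentation of the Alexander module [BZ, Ch. 9] has one generator for each arc, with one generator set to zero. A crossing of sign $\varepsilon$ imposes the relation
$$g_{\rm out}=z^\varepsilon g_{\rm in}+(1-z^\varepsilon)g_{\rm over}.$$
The Alexander polynomial is the determinant of any square presentation matrix of this module. By (4),
$$
\mathcal E S_+=\begin{pmatrix}1-z&1\\z&0\end{pmatrix},\qquad
\mathcal E S_-=\begin{pmatrix}0&z^{-1}\\1&1-z^{-1}\end{pmatrix}.
$$
Let $g^j$ be the row of generators just after crossing $j$. The relations then say $g^j=g^{j-1}\mathcal E(A_j)$ and $g^k=g^0$. They reduce to $g^0(\mathrm{Id}-\mathcal E\rho)=0$.

Each $\mathcal E(A_j)$ fixes the column $(1,z,\dots,z^{m-1})^{\mathsf T}$, so the first of these $m$ relations follows from the others. Delete it and set $g^0_1=0$. What remains is the square presentation matrix $\mathcal E(\mathrm{Id}-\rho')$. ∎

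**Proof of Theorem 2.** We interpolate in $z$, an idea going back to Habiro (see [MW]). Put
$$
F_L(z)=z^\kappa\sum_{n\le(m-1)(L-1)}\mathcal E(C^n).
$$
The element $\Pi_L(q^{-1})$ is a unit times $(1-q)\cdots(1-q^L)$, and $q$ is invertible in the Habiro ring. By Lemma 4 the series converges, and its class modulo $(1-q)\cdots(1-q^L)$ is $F_L(q^{-1})$.

By Theorem 1(a), $F_L(q^{N-1})=J'_K(N)$ for $1\le N\le L$. Take two braid words for $K$. The difference of their polynomials $F_L$ vanishes at $z=1,q,\dots,q^{L-1}$. Since $\mathcal R$ is a domain, this difference is divisible by $\Pi_L(z)$. Setting $z=q^{-1}$ proves invariance.

Finally, at $q=e^{2\pi i/N}$ we have $q^{-1}=q^{N-1}$. The value of the series there is therefore $F_N(q^{-1})=F_N(q^{N-1})=J'_K(N)$. ∎
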